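\documentclass[11pt,letterpaper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Dbar}{\overline{\mathsf{D}}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\ZO}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Direct Sums for Parity Decision Trees by Counting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Besselman, G\"o\"os, Guo, Maystre, and Yuan proved that, up to a $\log n$ factor, parity decision tree lower bounds obtained from a product distribution scale linearly with the number of instances. We give a two-page, self-contained proof of their theorem. It rests on one observation: every reachable leaf of a depth-$d$ parity tree contains an input of Hamming weight at most $d$. The bound we obtain is also slightly stronger.
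\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can an algorithm that queries parities save work by solving many independent instances together? A single parity may involve all the instances at once, so it is not clear which instance should pay for it. Besselman, G\"o\"os, Guo, Maystre, and Yuan~\cite{BGGMY} showed that little can be saved when the hardness of one instance is witnessed by a product distribution. This note gives a simpler proof of that result.

\paragraph{Parity decision trees.}
We identify $\ZO^n$ with $\mathbb{F}_2^n$. A \emph{parity tree} is a decision tree whose internal nodes query linear forms $\ip{a}{x}$ and whose leaves carry output labels. A randomised parity tree is a distribution over parity trees. Let $\R(f)$ be the least depth of a randomised parity tree that computes $f$ with error at most $1/3$ on every input. Let $\D_\epsilon(f,\mu)$ be the least depth of a parity tree with error at most $\epsilon$ under the distribution $\mu$. We call $\mu$ \emph{product} if its bits are independent, and put
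\[
\D^\times(f):=\max_{\mu\text{ product}}\D_{1/3}(f,\mu).
\]
For $f\colon\ZO^n\to\ZO$, the $k$-instance problem is $f^k(x^1,\dots,x^k):=(f(x^1),\dots,f(x^k))$, and $\mu^k$ is the distribution of $k$ independent samples from $\mu$. Logarithms are in base $2$, and $|z|$ is the Hamming weight of $z$.

\subsection{Main result: Direct sum for product distributions}

Our target is the following theorem.

\begin{theorem}[{\cite[Theorem 2]{BGGMY}}]\label{thm:main}
Every function $f$ on $n\ge2$ bits satisfies $\R(f^k)\ge\Omega(k/\log n)\cdot\D^\times(f)$.
\end{theorem}

As in the original paper, it follows from a statement about a fixed distribution.

\begin{theorem}\label{thm:technical}
For every $f\colon\ZO^n\to\ZO$, product distribution $\mu$, $k\ge1$, $\epsilon\ge0$, and $0<\delta\le1/2$,
\[
\D_\epsilon(f^k,\mu^k)\;\ge\;\frac{k\delta}{256\log(n/\delta)}\cdot\D_{\epsilon+\delta}(f,\mu).
\]
\end{theorem}

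The condition $\delta\le 1/2$ loses nothing, because $\D_{1/2}(f,\mu)=0$. Theorem~\ref{thm:technical} implies the main technical result of~\cite[Theorem 5]{BGGMY}, in which $O(\log(n/\delta))$ is subtracted from $\D_{\epsilon+\delta}(f,\mu)$. Our proof also shows that $\log n$ in Theorem~\ref{thm:main} can be replaced by $\log(en/\D^\times(f))$, which is a constant when $\D^\times(f)=\Omega(n)$.

Both theorems are proved in Section~\ref{sec:proof}, and nothing after that section is needed for them. Section~\ref{sec:average} uses the same lemmas to recover the two expected-cost versions in~\cite{BGGMY}, including the one with no logarithmic loss for bounded-bias distributions. Appendix~\ref{app:disc} covers their other main result, on discrepancy. Its original proof was already short, and we only condense it.

\subsection{Related work}

\paragraph{The original proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite[Sections 4--6]{BGGMY}. It defines a new measure, skew complexity, and proves a direct sum for it. It then converts skew algorithms into ordinary ones by a simulation that discovers a hidden random restriction as it runs. This takes rank invariants, a look-ahead procedure with backtracking, and an imported noisy search algorithm. Functions with $\D^\times(f)=O(\log n)$ need a separate argument.

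We keep two ideas from that proof: writing a product distribution as a random restriction of the uniform one, and answering some queries by coin tosses. Lemma~\ref{lem:shadow} is their extraction procedure, stated geometrically. What is new is the counting argument that replaces skew complexity, its direct sum, the conversion, and the separate case.

\paragraph{Linear algebra and lifting.}
Lemma~\ref{lem:sparse} is the textbook argument that the covering radius of a linear code is at most its redundancy. Simulations of parity trees that answer queries by coin tosses also appear in randomised lifting theorems~\cite{PS25,BI25}.

\paragraph{Balancing and noisy search.}
It is known that the size of a tree controls its depth once stronger queries are allowed; see~\cite{CMSS23} for parity trees and~\cite{CDMRS23} for ordinary trees. Agarwal, Ben-David, and Blais~\cite{ABB26} recently proved a direct sum for the size of ordinary decision trees using information complexity. Our Lemma~\ref{lem:search} is a form of noisy binary search~\cite{FRPU94}, and its algorithm is the multiplicative-weights method of~\cite{BH08,EKS16,DTUW19}. We claim no novelty for it, and include a full proof because it is short.

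\section{Technical overview}

Let $T$ be a depth-$d$ tree for $f^k$. To solve one instance $y$, we place it in a random position $i$ and simulate the other $k-1$ instances.

\paragraph{Warm-up: Uniform distribution.}
Suppose the other instances are uniformly random. A query whose part on those instances is linearly independent of the earlier such parts is answered by a fair coin. Any other query amounts to a parity of $y$. Fixing the coins gives a parity tree $T'$ on $y$ whose leaves are projections of leaves of $T$. The codimensions of the $k$ projections of a leaf add up to at most $d$. So $T'$ needs only $d/k$ non-redundant queries on average.

\paragraph{Beyond uniform: Weight in place of depth.}
A product distribution is a mixture of uniform distributions on subcubes, so $T'$ can still be built. But it may now be deep. If the other instances are mostly fixed to zero, then most queries of $T$ may become real queries to $y$, whichever $i$ we choose.

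We therefore ignore the depth of $T'$. The leaf of $T$ contains a point $z=(z^1,\dots,z^k)$ of weight at most $d$, and weight does split among the instances: typically $|z^i|=O(d/k)$. The leaf of $T'$ contains $z^i$. Since leaves are disjoint, only $n^{O(d/k)}$ leaves of $T'$ contain a point this light. Binary search with random parities finds the right one in $O((d/k)\log n)$ queries, however deep $T'$ is.

\section{Direct sum for \texorpdfstring{$\D^\times$}{product distributions}}\label{sec:proof}

We prove three independent lemmas and then combine them. A node of a tree \emph{contains} the inputs that reach it. These are the solutions of the linear equations on the path to the node.

\subsection{Step 1: Leaves contain light points}

\begin{lemma}\label{lem:sparse}
If $x$ reaches a leaf after at most $d$ queries, then that leaf contains a point $z$ with $\supp(z)\subseteq\supp(x)$ and $|z|\le d$.
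\end{lemma}
\begin{proof}
The leaf is given by a system $Ax=b$ with at most $d$ rows. The vector $b$ lies in the span of the columns indexed by $\supp(x)$, so it is a sum of at most $d$ of these columns. Let $z$ be the indicator vector of the columns used.
\end{proof}

\subsection{Step 2: Projecting a tree}

Let $U$ be a finite vector space over $\mathbb{F}_2$, and let $T$ be a parity tree on inputs $(y,u)\in\ZO^n\times U$. The \emph{shadow} of a node $v$ is
\[
\sh(v):=\{y:\ (y,u)\text{ reaches $v$ for some }u\in U\}.
\]

\begin{lemma}\label{lem:shadow}
There is a random parity tree $T'$ on $\ZO^n$, whose leaves form a subset of the leaves of $T$, with the following properties.
\begin{enumerate}
\item[(a)] For every $y$, the leaf of $T'$ reached by $y$ is distributed as the leaf of $T$ reached by $(y,u)$ for a uniform $u\in U$.
\item[(b)] In every outcome of $T'$, the set of inputs that reach a leaf $\ell$ of $T'$ is exactly $\sh(\ell)$.
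\end{enumerate}
\end{lemma}
\begin{proof}
Write the query at $v$ as $\ip{a_v}{y}+\beta_v(u)$, where $\beta_v$ is a linear form on $U$. Call $v$ \emph{masked} if $\beta_v$ is outside the span of the forms $\beta_w$ of its proper ancestors $w$. We build $T'$ from the root down.
\begin{itemize}
\item Suppose $v$ is masked. For each $y\in\sh(v)$, the $u$ for which $(y,u)$ reaches $v$ are the solutions of a consistent system in the forms $\beta_w$. Exactly half of them go to each child. In particular, both children have shadow $\sh(v)$. In $T'$, we replace $v$ by one of its two subtrees, chosen by a fresh fair coin.
\item Suppose $v$ is not masked. Adding suitable earlier queries to the query at $v$ cancels $u$. So on inputs that reach $v$ the answer is $\ip{a'}{y}+c$, where $a'$ and $c$ depend only on $v$. This parity splits $\sh(v)$ into the shadows of the two children. In $T'$, we query $\ip{a'}{y}$ and move to the corresponding child.
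\end{itemize}
Induction from the root gives (b). For fixed $y$, and conditioned on being at $v$, the two processes in (a) move to each child with the same probability. This gives (a).
\end{proof}

\subsection{Step 3: Searching among few leaves}

\begin{lemma}\label{lem:search}
Let $M$ be a nonempty set of at most $s$ leaves of a parity tree, and let $0<\eta<1$. There is a randomised parity tree of depth at most $32\lceil\log(s/\eta)\rceil$ that, on every input $y$ whose leaf $\ell$ belongs to $M$, outputs $\ell$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Give mass $1$ to each leaf in $M$ and mass $0$ to all other leaves. Repeat the following round $m:=8\lceil\log(s/\eta)\rceil$ times, and then output a leaf of largest mass.
\begin{enumerate}
\item Let $v$ be a deepest node whose subtree has more than half of the total mass. Divide the leaves into \emph{classes}. The leaves outside the subtree of $v$ form one class. If $v$ is a leaf, the other class is $\{v\}$. Otherwise there is one more class for each child of $v$.
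\item Test three independent, uniformly random linear combinations of the equations on the path to $v$. If $y$ violates one, guess the outside class. If not, guess $\{v\}$ when $v$ is a leaf, and otherwise make the query at $v$ and guess the class of the resulting child.
\item Halve the mass of every leaf that is not in the guessed class.
\end{enumerate}
A round makes at most four queries. If $y$ reaches $v$, the guessed class contains $\ell$. If not, each test is violated with probability $1/2$. So the guess is right with probability at least $7/8$.

Let $\Phi$ be the total mass of the leaves other than $\ell$, divided by the mass of $\ell$. A round at most doubles $\Phi$. By the choice of $v$, every class is a single leaf or has at most half of the total mass. So when the guess is right, at least half of the mass of the other leaves gets halved while $\ell$ is untouched, and $\Phi$ is multiplied by at most $3/4$. In expectation, a round therefore multiplies $\Phi$ by at most $\frac78\cdot\frac34+\frac18\cdot2=\frac{29}{32}$. Since $(29/32)^8<1/2$, at the end $\E[\Phi]\le s\,(29/32)^m\le\eta$. By Markov's inequality, $\Phi<1$ with probability at least $1-\eta$, and then $\ell$ is the unique leaf of largest mass.
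\end{proof}

\subsection{Step 4: Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Complementing a variable changes parities only by constants, so we may assume that $p_j:=\Pr_{y\sim\mu}[y_j=1]\le1/2$ for all $j$. Let $T$ compute $f^k$ under $\mu^k$ with error at most $\epsilon$ and depth $d:=\D_\epsilon(f^k,\mu^k)$. Put $r:=\lfloor 2d/(k\delta)\rfloor$. Call a vector in $\ZO^n$ \emph{light} if its weight is at most $r$, and let $s\le(n+1)^r$ be the number of light vectors.

\paragraph{The experiment.}
Choose a set $S\subseteq[k]\times[n]$ that contains each coordinate $(h,j)$ independently with probability $2p_j$. Let $x$ be uniform among the vectors supported in $S$. Then $x\sim\mu^k$. Let $\ell$ be the leaf of $T$ reached by $x$.

Independently, choose a uniform $i\in[k]$. Write $x=(y,u)$, where $y=x^i$ and $u$ consists of the other instances. Let $U$ be the space of assignments to those other instances that vanish outside $S$. Then $y\sim\mu$ is independent of $(i,U)$, and given $(i,U,y)$ the vector $u$ is uniform in $U$. Shadows refer to the restriction of $T$ to $\ZO^n\times U$.

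Call the tuple $(i,U,y,\ell)$ \emph{good} if the $i$th bit of the label of $\ell$ is $f(y)$ and $\sh(\ell)$ contains a light vector. The first condition fails with probability at most $\epsilon$. For the second, let $z$ be the point that Lemma~\ref{lem:sparse} gives for $x$; it does not depend on $i$. Since $\supp(z)\subseteq\supp(x)\subseteq S$, we have
\begin{equation}\label{eq:key}
z^i\in\sh(\ell)\qquad\text{and}\qquad |z^1|+\dots+|z^k|\le d .
\end{equation}
At most $d/(r+1)\le k\delta/2$ of the vectors $z^1,\dots,z^k$ are not light. So the tuple is good with probability at least $1-\epsilon-\delta/2$.

\paragraph{The algorithm.}
On input $y\sim\mu$, sample $(i,U)$ as above, and then sample $T'$ from Lemma~\ref{lem:shadow}. This takes no queries. Let $M$ be the set of leaves of $T'$ that contain a light vector. Each vector reaches exactly one leaf, so $1\le|M|\le s$. Run Lemma~\ref{lem:search} on $T'$ and $M$ with $\eta=\delta/2$, and output the $i$th bit of the label of the leaf it returns.

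Let $\ell'$ be the leaf of $T'$ that contains $y$. By Lemma~\ref{lem:shadow}(a), the tuple $(i,U,y,\ell')$ is distributed as $(i,U,y,\ell)$. When it is good, $\ell'$ has the right $i$th bit, and $\ell'\in M$ by Lemma~\ref{lem:shadow}(b). So the algorithm errs with probability at most $\epsilon+\delta$. Fixing its random choices gives
\begin{equation}\label{eq:count}
\D_{\epsilon+\delta}(f,\mu)\le32\lceil\log(2s/\delta)\rceil .
\end{equation}
If $r=0$, then $|M|=1$ and no search is needed, so $\D_{\epsilon+\delta}(f,\mu)=0$. If $r\ge1$, then $2s/\delta\le(n/\delta)^{r+2}$ because $\delta\le1/2$. The right side of~\eqref{eq:count} is then at most $128\,r\log(n/\delta)\le256\,d\log(n/\delta)/(k\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run an optimal randomised tree for $f^k$ nine times and output the most frequent answer. This reduces the error below $1/6$, so $\D_{1/6}(f^k,\mu^k)\le9\,\R(f^k)$ for every $\mu$. Now apply Theorem~\ref{thm:technical} with $\epsilon=\delta=1/6$ to a product distribution that attains $\D^\times(f)$.
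\end{proof}

\paragraph{A smaller logarithm.}
In this last application, suppose $D:=\D^\times(f)\ge1$. Then $1\le r\le O(\R(f^k)/k)$. If $r<D$, then $r<n$ and $s\le(en/r)^r$, so~\eqref{eq:count} gives $D/r\le O(\log(en/D)+\log(D/r))$. Hence $D/r\le O(\log(en/D))$, which also holds trivially if $r\ge D$. We conclude that $\R(f^k)\ge\Omega(k)\cdot D/\log(en/D)$.

\section{Two versions for expected cost}\label{sec:average}

Let $\Dbar_\epsilon(f,\mu)$ be the least expected number of queries of a randomised parity tree with error at most $\epsilon$. Here the expectation and the error are over both the tree and the input from $\mu$. The next two results recover~\cite[Theorems 11 and 13]{BGGMY}.

In both proofs, put $\bar d:=\Dbar_\epsilon(f^k,\mu^k)$, draw $T$ from a randomised tree that attains $\bar d$, and define $S,x,i,U,\ell,T'$ as in Section~\ref{sec:conclusion}. By Lemma~\ref{lem:shadow}(a), we may analyse the leaf of $T'$ that contains $y$ as if it were $\ell$. In particular, the $i$th bit of its label is wrong with probability at most $\epsilon$.

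\begin{theorem}
For every $f\colon\ZO^n\to\ZO$, product distribution $\mu$, and $0<\gamma\le1/2$,
\[
\Dbar_{\epsilon+\gamma}(f,\mu)\le O(\log(n/\gamma))\cdot\bigl(1+\Dbar_\epsilon(f^k,\mu^k)/k\bigr).
\]
\end{theorem}
\begin{proof}
Let $w$ be the least weight of a vector in the leaf of $T'$ that contains $y$. Using~\eqref{eq:key} with $d$ the number of queries that $T$ makes on $x$, we get $\E[w]\le\bar d/k$.

Put $\eta:=\gamma/(2n)$ and run stages $r=1,2,4,\dots,2^{\lceil\log n\rceil}$; there are at most $n$ of them. Stage $r$ applies Lemma~\ref{lem:search}, with error $\eta$, to the leaves that contain a vector of weight at most $r$. It then tests $\lceil\log(1/\eta)\rceil$ random linear combinations of the equations of the returned leaf. If all hold, it stops and outputs the $i$th bit of that leaf's label. If no stage stops, the output is arbitrary. Stage $r$ costs $O(r\log(n/\gamma))$ queries.

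Each stage accepts a wrong leaf with probability at most $\eta$. The first stage with $r\ge w$, if it is run, finds and accepts the right leaf with probability at least $1-\eta$. So the extra error is at most $(n+1)\eta\le\gamma$. The stages up to that one cost $O((w+1)\log(n/\gamma))$. The later ones cost $O(n\log(n/\gamma))$ in total and are run with probability at most $\eta\le1/n$.
\end{proof}

\begin{theorem}
Let $0<\lambda\le 1$, and let $\mu$ be a product distribution in which every bit equals $1$ with probability in $[\lambda/2,1-\lambda/2]$. Then for every $f\colon\ZO^n\to\ZO$,
\[
\Dbar_\epsilon(f^k,\mu^k)\ge\frac{k\lambda}{2-\lambda}\cdot\Dbar_\epsilon(f,\mu).
\]
\end{theorem}
\begin{proof}
Run $T'$ itself, skipping the queries whose answers follow from earlier ones. By Lemma~\ref{lem:shadow}(b), reaching $\ell$ costs $\codim\sh(\ell)$ queries. We bound the expectation of this number.

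Condition on $T$ and $x$. This fixes the system $Ax=b$ of $\ell$. The coordinates still belong to $S$ independently, each with probability $1$ or $p_j/(1-p_j)$, and hence at least $\theta:=\lambda/(2-\lambda)$. Order the columns of $A$, and call a column \emph{new} if it is outside the span of the earlier columns that belong to $S$. Whether a column is new depends only on the earlier coordinates of $S$. The new columns that belong to $S$ are linearly independent. So the expected number of new columns is at most $\rank(A)/\theta$.

Let $A^i$ consist of the columns of instance $i$, and let $V$ be the span of the other columns that belong to $S$. Then $\sh(\ell)=\{y:A^iy\in b+V\}$. Its codimension is the number of columns of $A^i$ outside the span of $V$ and the earlier columns of $A^i$. All such columns are new. Averaging over $i$, and then over $T$ and $x$, gives $\E[\codim\sh(\ell)]\le\E[\rank(A)]/(k\theta)\le\bar d/(k\theta)$.
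\end{proof}

\appendix
\section{Direct sum for discrepancy}\label{app:disc}

Define $\disc(f):=\max_\mu\log(1/\beta_\mu)$, where $\mu$ ranges over all distributions and $\beta_\mu$ is the maximum of $\bigl|\sum_{x\in L}(-1)^{f(x)}\mu(x)\bigr|$ over affine subspaces $L$. The proof below is the argument of~\cite[Section 3]{BGGMY} in condensed form.

\begin{theorem}[{\cite[Theorem 1]{BGGMY}}]
Every $f\colon\ZO^n\to\ZO$ satisfies $\R(f^k)\ge k\cdot\disc(f)/4$.
\end{theorem}
\begin{proof}
A constant function has $\disc(f)=0$, so assume $f$ is not constant, and put $d:=\R(f^k)$. Under a distribution that makes the value of $f^k$ uniform, a tree with at most $2^d$ leaves is right with probability at most $2^{d-k}$. Hence $d\ge k$.

Let $\mu$ attain $\disc(f)$. A character $(-1)^{\ip{a}{x}}$ is a difference of at most two indicators of affine subspaces, so its correlation with $(-1)^f$ under $\mu$ is at most $2\beta_\mu$ in absolute value. By independence, every character on $(\ZO^n)^k$ has correlation at most $(2\beta_\mu)^k$ with $F:=\prod_i(-1)^{f(x^i)}$ under $\mu^k$. The indicator of a leaf is an average of signed characters, so it obeys the same bound. Taking the parity of the $k$ outputs and fixing the randomness gives a tree with at most $2^d$ leaves and correlation at least $1/3$ with $F$. Thus $1/3\le2^d(2\beta_\mu)^k$, and so $k\cdot\disc(f)\le d+k+\log3\le4d$.
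\end{proof}

\end{document}
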